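\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{ex}{Example}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Weps}{W_\varepsilon}
\newcommand{\orho}{\overline{\rho}}
\newcommand{\trho}{\widetilde{\rho}^N}
\newcommand{\oF}{\overline{F}}
\newcommand{\ox}{\overline{x}}

\title{A short proof of the convergence of repulsive Morse particles to the quadratic porous medium equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Di Francesco, Iorio and Schmidtchen showed that a deterministic system of $N+1$ particles on the line, repelling each other through a Morse potential of range $\eps$, approximates the quadratic porous medium equation when $\eps\to0$ and $N\eps^3$ stays away from zero. We give a short, self-contained proof. The dissipation of the $L^2$ norm shows that the reconstructed density solves the limit equation up to a small residual. An $L^2$ estimate on distribution functions then shows that the densities form a Cauchy sequence. The argument uses no compactness theorem, no entropy, no gradient flow theory, and no prior knowledge of the limit equation. It gives strong convergence in $L^p$ for every finite $p$, with a rate, under the weaker condition $N\eps^2\to\infty$. We also show that strong convergence can fail for $p=\infty$.
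\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The quadratic porous medium equation
\begin{equation}\label{eq:PME}
\partial_t\rho=\partial_x(\rho\,\partial_x\rho)=\tfrac12\partial_{xx}(\rho^2)
\end{equation}
describes a population that moves down the gradient of its own density. Replacing the density in the velocity field by a local average gives a nonlocal transport equation, which can be discretised by \emph{deterministic particles}. This approach goes back to Oelschl\"ager \cite{Oel} and to Lions and Mas-Gallic \cite{LMG}. Recent results for smooth kernels can be found in \cite{KP}, and for nearest-neighbour schemes in \cite{DM}.

We are concerned with the scheme of Di Francesco, Iorio and Schmidtchen \cite{DIS},
\begin{equation}\label{eq:scheme}
\dot x_i=\frac1N\sum_{k=0}^{N-1}\frac{\Weps(x_{k+1}-x_i)-\Weps(x_k-x_i)}{x_{k+1}-x_k}\,,\qquad i=0,\ldots,N,
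\end{equation}
where $\Weps(x)=\frac1{2\eps}e^{-|x|/\eps}$ is the \emph{Morse potential}. A density $\rho^N$ is reconstructed by spreading the mass $1/N$ uniformly between consecutive particles. The main result of that paper, \cite[Theorem 5.1]{DIS}, concerns a bounded initial density with finite second moment. It states that $\rho^N$ converges strongly in $L^p$ to the solution of \eqref{eq:PME} if $N\to\infty$, $\eps\to0$, and $1/(N\eps^3)$ stays bounded. The proof combines $L^p$ bounds, a discrete inequality for the interaction energy, a moment estimate, an entropy estimate, a bound on the time derivative, the Aubin--Lions lemma, and the uniqueness theory for \eqref{eq:PME}.

More is known about the limit $\eps\to0$ in the continuum equation $\partial_t\rho=\partial_x(\rho\,\Weps'\ast\rho)$, also called the Brinkman-to-Darcy limit. It is treated by compactness in \cite{DDMS,ES,DJK}. The rate $\sqrt\eps$ in the $2$-Wasserstein distance was found in \cite{AZ} and improved to $\eps$ in \cite{CGS}. The shortest argument we know of is that of Carrillo, Elbar, Fronzoni and Skrzeczkowski \cite{CEFS}, which combines energy, moment and entropy estimates with the evolution variational inequalities of the two gradient flows. These results do not cover the particle system \eqref{eq:scheme}, and we know of no proof of \cite[Theorem 5.1]{DIS} other than the original one.

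Our proof rests on one observation. With $u=\Weps\ast\rho^N$, the nonlocal flux is an exact derivative,
\[
\rho^Nu_x=\tfrac12\partial_x\big(u^2-\eps^2u_x^2\big),
\]
and the difference between $u^2-\eps^2u_x^2$ and $(\rho^N)^2$ is controlled by the dissipation of $\int(\rho^N)^2\,dx$. Hence $\rho^N$ is an approximate solution of \eqref{eq:PME} itself, and two approximate solutions are close by monotonicity. The results are as follows.
\begin{enumerate}
\item \textbf{The joint limit.} Theorem \ref{thm:main} gives strong convergence in $L^p(\R\times(0,T))$ for all $p\in[1,\infty)$, with a rate. It needs only $\eps\to0$, $N\eps^2\to\infty$, and a bounded datum with finite first moment. Existence and uniqueness for \eqref{eq:PME} come out of the proof. The only result we quote for it is the chain rule \eqref{eq:chain}.
\item \textbf{The endpoint $p=\infty$.} The statement in \cite{DIS} includes $p=\infty$, although the argument there gives convergence in $L^2_{\mathrm{loc}}$. At this endpoint we prove weak-$*$ convergence. Strong convergence is false in general, even for smooth data and away from $t=0$; see Examples \ref{ex:jump} and \ref{ex:gap}.
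\end{enumerate}

Several ingredients are borrowed, and are reproved here. The formulas \eqref{eq:velocity} and \eqref{eq:Rdot}, the monotonicity of the $L^2$ and $L^\infty$ norms, the size $1/(N\eps^2)$ of the discretisation error, and the entropy identity of Section \ref{sec:further} are in \cite[Section 3]{DIS}. The maximum principle is argued as for the continuum equation, see \cite{CEFS}. The flux identity is familiar from equations of Camassa--Holm type, see for instance \cite{Qiao}. The monotonicity of \eqref{eq:PME} in $H^{-1}$ is classical \cite{Brezis}, and gave rates for a different singular limit in \cite{DDP}. Our contribution is the residual estimate of Proposition \ref{prop:residual}, and its use in place of the compactness argument.

The material is arranged as follows.
\begin{itemize}
\item Section \ref{sec:prelim} fixes the notion of solution and proves the stability estimate.
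\item Section \ref{sec:scheme} contains the estimates on the particle system.
\item Section \ref{sec:joint} states and proves the main theorem.
\item Section \ref{sec:further}, which is not used in that proof, treats the regularity of the limit, uniformity in time, and the case $p=\infty$.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

We fix $T>0$, set $Q_T=\R\times(0,T)$, and write $\|\cdot\|_p$ for the norm of $L^p(\R)$. The brackets $\langle\cdot,\cdot\rangle$ denote the duality between $H^{-1}=H^{-1}(\R)$ and $H^1=H^1(\R)$. We use the elementary inequalities
\begin{equation}\label{eq:sobolev}
\|f_x\|_{H^{-1}}\le\|f\|_2\,,\qquad \|f\|_{H^{-1}}\le\|f\|_1\,,\qquad \|f\|_{H^1}^2\le\|f\|_{H^{-1}}^2+2\|f_x\|_2^2\,.
\end{equation}
The last one is $1+\xi^2\le(1+\xi^2)^{-1}+2\xi^2$ in Fourier variables. We also use the Lions--Magenes chain rule \cite[Chapter III, Lemma 1.2]{Temam}: if $w\in L^2(0,T;H^1)$ and $w_t\in L^2(0,T;H^{-1})$, then
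\begin{equation}\label{eq:chain}
w\in C([0,T];L^2(\R))\qquad\text{and}\qquad\frac{d}{dt}\|w\|_2^2=2\langle w_t,w\rangle\quad\text{in }\mathcal D'(0,T).
\end{equation}

\subsection{The Morse potential}
The kernel $\Weps$ has unit mass and satisfies $\eps|\Weps'|=\Weps$ a.e.\ and $\Weps-\eps^2\Weps''=\delta_0$. So, for a bounded probability density $\sigma$, the function $u=\Weps\ast\sigma$ belongs to $W^{2,1}(\R)\cap W^{2,\infty}(\R)$ and
\begin{equation}\label{eq:morse}
\eps^2u_{xx}=u-\sigma\,,\qquad \eps|u_x|\le u\le\|\sigma\|_\infty\,,\qquad\|u\|_1=1\,.
\end{equation}
Multiplying the first identity by $u_x$ gives
\begin{equation}\label{eq:flux}
\sigma u_x=\tfrac12\partial_x\big(u^2-\eps^2u_x^2\big)\,.
\end{equation}

\subsection{Weak solutions and their stability}
We treat exact and approximate solutions together.

\begin{defn}\label{def:weak}
Let $\rho_0$ be a bounded probability density and let $g\in L^2(0,T;H^{-1})$. A non-negative $\rho\in L^\infty(0,T;L^1(\R)\cap L^\infty(\R))$ \emph{solves \eqref{eq:PME} with datum $\rho_0$ and residual $g$} if
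\begin{equation}\label{eq:weak}
\iint_{Q_T}\big(\rho\varphi_t+\tfrac12\rho^2\varphi_{xx}\big)\,dx\,dt+\int_\R\rho_0\,\varphi(\cdot,0)\,dx=\int_0^T\langle g,\varphi_x\rangle\,dt
\end{equation}
for all $\varphi\in C_c^\infty(\R\times[0,T))$. If $g=0$, we call $\rho$ a \emph{weak solution}.
\end{defn}

The solutions of \cite[Definition 2.1]{DIS} satisfy \eqref{eq:weak} with $g=0$ and have in addition $H^1$ regularity in space. We prove uniqueness in the larger class, so any such solution coincides with our limit. We return to the $H^1$ regularity in Section \ref{sec:further}.

Given $\rho$ as in Definition \ref{def:weak}, let $F_0(x)=\int_{-\infty}^x\rho_0\,dy$ and
\begin{equation}\label{eq:primitive}
F(t)=F_0+\int_0^t\big(\tfrac12\partial_x(\rho^2)+g\big)\,ds\,.
\end{equation}
Then $F(t)-F_0\in H^{-1}$, and \eqref{eq:weak} says that $F_x(t)=\rho(t)$ for a.e.\ $t$. By \eqref{eq:sobolev}, $F(t)-F_0$ lies in $H^1$ for these $t$, and so vanishes at $\pm\infty$. Hence $\rho(t)$ has \emph{unit mass} and $F(t)$ is its \emph{distribution function}.

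\begin{lem}[Stability]\label{lem:stability}
For $j=1,2$, let $\rho_j$ solve \eqref{eq:PME} with residual $g_j$ and distribution function $F_j$. Assume that $\|\rho_j\|_{L^\infty(Q_T)}$, $\|g_j\|_{L^2(0,T;H^{-1})}$ and $\|F_1(0)-F_2(0)\|_2$ are at most $K$. Then
\[
\sup_{t\le T}\|F_1(t)-F_2(t)\|_2^2+\|\rho_1-\rho_2\|_{L^3(Q_T)}^3\le2\|F_1(0)-F_2(0)\|_2^2+C\|g_1-g_2\|_{L^2(0,T;H^{-1})}\,,
\]
where $C$ depends only on $K$ and $T$. In particular, each datum has at most one weak solution.
\end{lem}

\begin{proof}
Let $w=F_1-F_2$, so that $w_x=\rho_1-\rho_2$ and $w_t=\frac12\partial_x(\rho_1^2-\rho_2^2)+g_1-g_2$. Up to constants depending on $K$ and $T$, the function $w_x$ is bounded in $L^\infty(0,T;L^2(\R))$ and $w_t$ is bounded in $L^2(0,T;H^{-1})$. Thus $w$ is bounded in $L^\infty(0,T;H^{-1})$, and hence in $L^\infty(0,T;H^1)$ by \eqref{eq:sobolev}. The chain rule \eqref{eq:chain} gives
\[
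\frac{d}{dt}\|w\|_2^2+\int_\R(\rho_1+\rho_2)(\rho_1-\rho_2)^2\,dx=2\langle g_1-g_2,w\rangle\le C\|g_1-g_2\|_{H^{-1}}\,.
\]
Use $\rho_1+\rho_2\ge|\rho_1-\rho_2|$ and integrate in time.
\end{proof}

\section{The particle system: well-posedness and estimates}\label{sec:scheme}

In this section $N$ and $\eps$ are fixed, and the initial positions are strictly increasing. For $i=0,\ldots,N-1$ we set
\[
I_i=[x_i,x_{i+1})\,,\qquad d_i=x_{i+1}-x_i\,,\qquad R_i=\frac1{Nd_i}\,,
\]
and we define
\[
\rho^N=\sum_{i=0}^{N-1}R_i\mathbf 1_{I_i}\,,\qquad u=\Weps\ast\rho^N,\qquad F^N(x,t)=\int_{-\infty}^x\rho^N(y,t)\,dy\,.
\]
Let $M$ be an upper bound for $\rho^N(0)$. The $k$-th term of \eqref{eq:scheme}, including the factor $1/N$, equals $R_k\int_{I_k}\Weps'(y-x_i)\,dy$. Since $\Weps'$ is odd, the scheme reads
\begin{equation}\label{eq:velocity}
\dot x_i=-u_x(x_i)\,.
\end{equation}
From $\dot R_i=-R_i\dot d_i/d_i$ and \eqref{eq:morse} we obtain
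\begin{equation}\label{eq:Rdot}
\dot R_i=\frac{R_i}{d_i}\int_{I_i}u_{xx}\,dx=\frac{R_i}{\eps^2}\Big(\frac1{d_i}\int_{I_i}u\,dx-R_i\Big)\,.
\end{equation}

\begin{lem}[Maximum principle and dissipation]\label{lem:apriori}
The system \eqref{eq:scheme} has a unique global solution. It satisfies $\rho^N\le M$, the norm $\|\rho^N(t)\|_2$ is non-increasing, and
\begin{equation}\label{eq:dissipation}
\iint_{Q_T}\Big[(u+\rho^N)(u-\rho^N)^2+2\eps^2uu_x^2\Big]\,dx\,dt\le M\eps^2\,.
\end{equation}
\end{lem}

\begin{proof}
The right-hand side of \eqref{eq:scheme} is locally Lipschitz on the open set of strictly increasing configurations, so there is a unique local solution. Since $u\le\max_kR_k$, formula \eqref{eq:Rdot} gives $\dot R_i\le0$ whenever $R_i=\max_kR_k$. The locally Lipschitz function $\max_kR_k$ therefore has non-positive derivative a.e., and $\rho^N\le M$. It follows that $d_i\ge1/(NM)$ and $|\dot x_i|\le M/\eps$, so the solution is global.

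Next, $\|\rho^N\|_2^2=\frac1N\sum_iR_i$. By \eqref{eq:Rdot}, an integration by parts, and \eqref{eq:morse},
\begin{align*}
\frac{d}{dt}\|\rho^N\|_2^2=\int_\R(\rho^N)^2u_{xx}\,dx&=\int_\R\big((\rho^N)^2-u^2\big)u_{xx}\,dx-2\int_\R uu_x^2\,dx\\
&=-\frac1{\eps^2}\int_\R(u+\rho^N)(u-\rho^N)^2\,dx-2\int_\R uu_x^2\,dx\,.
\end{align*}
Integrate in time and use $\|\rho^N(0)\|_2^2\le M$.
\end{proof}

\begin{prop}[Residual estimate]\label{prop:residual}
The density $\rho^N$ solves \eqref{eq:PME} with datum $\rho^N(0)$ and a residual $g^N$ such that
\[
\|g^N\|_{L^2(0,T;H^{-1})}\le M\eps+\frac{2\sqrt T}{N\eps^2}\,.
\]
\end{prop}

\begin{proof}
The function $F^N$ is Lipschitz in $(x,t)$. It equals $i/N+R_i(x-x_i)$ on $I_i$, and equals $0$ or $1$ outside $[x_0,x_N]$. By \eqref{eq:velocity} and \eqref{eq:Rdot}, on $I_i$ we have
\[
F^N_t=R_i\big[(1-\theta)\,u_x(x_i)+\theta\,u_x(x_{i+1})\big]\,,\qquad\theta=\frac{x-x_i}{d_i}\in[0,1]\,.
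\]
Hence $e:=F^N_t-\rho^Nu_x$ vanishes outside $[x_0,x_N]$ and satisfies
\begin{equation}\label{eq:e}
|e|\le R_i\int_{I_i}|u_{xx}|\,dy\qquad\text{on }I_i\,.
\end{equation}
Since $R_id_i=1/N$, this and \eqref{eq:morse} give $\|e(t)\|_1\le\frac1N\|u_{xx}\|_1\le2/(N\eps^2)$. By \eqref{eq:flux},
\[
F^N_t=\tfrac12\partial_x\big((\rho^N)^2\big)+g^N,\qquad g^N=\tfrac12r_x+e\,,\qquad r=u^2-(\rho^N)^2-\eps^2u_x^2\,.
\]
Differentiating in $x$ yields \eqref{eq:weak}. Finally, $u+\rho^N\le2M$ and $\eps^2u_x^2\le u^2\le Mu$, so
\[
r^2\le2\big(u^2-(\rho^N)^2\big)^2+2\eps^4u_x^4\le4M\Big[(u+\rho^N)(u-\rho^N)^2+2\eps^2uu_x^2\Big]\,.
\]
Thus $\|r\|_{L^2(Q_T)}\le2M\eps$ by \eqref{eq:dissipation}, and the bound on $g^N$ follows from \eqref{eq:sobolev}.
\end{proof}

\section{The joint limit of many particles and short range}\label{sec:joint}

\subsection{The initial particles}
Let $\orho$ be a bounded probability density with distribution function $\oF$ and first moment $m=\int_\R|x|\orho\,dx<\infty$. This covers every $\orho\in\mathcal P_2(\R)\cap L^\infty(\R)$. We place the particles as in \cite[Section 4.1]{DIS}. Set
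\[
\mu_N=\int_{|x|>N}\orho\,dx\,,\qquad\trho=\Big(\orho+\frac{\mu_N}{2N}\Big)\mathbf 1_{[-N,N]}\,,
\]
and let $\widetilde F^N$ be the distribution function of the probability density $\trho$. The initial positions are
\[
\ox_0=-N\,,\qquad\ox_i=\inf\{x:\widetilde F^N(x)\ge i/N\}\,,\quad i=1,\ldots,N.
\]
They are strictly increasing and lie in $[-N,N]$. Each $R_i(0)$ is the average of $\trho$ over $[\ox_i,\ox_{i+1})$, so we may take $M=\|\orho\|_\infty+1$ for all $N$.

\begin{lem}\label{lem:initial}
We have $\|F^N(0)-\oF\|_2^2\le3(1+m)^2/N$.
\end{lem}

\begin{proof}
The non-decreasing functions $F^N(0)$ and $\widetilde F^N$ both equal $i/N$ at $\ox_i$, so they differ by at most $1/N$. Also $|\widetilde F^N-\oF|\le\frac12\|\trho-\orho\|_1=\mu_N\le m/N$. Hence $\|F^N(0)-\oF\|_\infty\le(1+m)/N$. Outside $[-N,N]$ we have $F^N(0)=\mathbf 1_{x>0}$, and $\|\oF-\mathbf 1_{x>0}\|_1=m$. Hence $\|F^N(0)-\oF\|_1\le2(1+m)+m$. Multiply the two bounds.
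\end{proof}

\subsection{Convergence of the scheme}
We now let $N\to\infty$ with $\eps=\eps_N>0$, and assume
\begin{equation}\label{eq:J}
\eta_N:=\eps_N+\frac1{N\eps_N^2}\longrightarrow0\,.\tag{J}
\end{equation}
Assumptions (J1)--(J3) of \cite{DIS} ask that $\eps_N\to0$ with $1/(N\eps_N^3)$ bounded. They imply \eqref{eq:J}, with $\eta_N=O(\eps_N)$.

\begin{thm}\label{thm:main}
Let $\orho$ be a bounded probability density with finite first moment, let $T>0$, and assume \eqref{eq:J}. Then \eqref{eq:PME} has exactly one weak solution $\rho$ with datum $\orho$, and
\[
\rho^N\to\rho\quad\text{strongly in $L^p(Q_T)$ for all $p\in[1,\infty)$, and weakly-$*$ in $L^\infty(Q_T)$.}
\]
Moreover, let $F$ be the distribution function of $\rho$. There is a constant $C$, depending only on $\|\orho\|_\infty$, $m$ and $T$, such that whenever $\eta_N\le1$,
\begin{equation}\label{eq:rate}
\sup_{t\le T}\|F^N(t)-F(t)\|_2^2+\|\rho^N-\rho\|_{L^3(Q_T)}^3\le C\eta_N\,.
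\end{equation}
\end{thm}

\begin{proof}
Note that $1/N\le\eta_N$. Lemma \ref{lem:apriori}, Proposition \ref{prop:residual} and Lemma \ref{lem:initial} give
\[
0\le\rho^N\le M\,,\qquad\|g^N\|_{L^2(0,T;H^{-1})}+\|F^N(0)-\oF\|_2^2\le C\eta_N\,.
\]
For large $N$ and $N'$, Lemma \ref{lem:stability} therefore yields
\[
\|\rho^N-\rho^{N'}\|_{L^3(Q_T)}^3\le C(\eta_N+\eta_{N'})\,.
\]
So $\rho^N$ converges in $L^3(Q_T)$ to some $\rho$. We have $0\le\rho\le M$, and $\|\rho(t)\|_1\le1$ for a.e.\ $t$ by Fatou's lemma. We can pass to the limit in \eqref{eq:weak}, because $(\rho^N)^2\to\rho^2$ in $L^{3/2}(Q_T)$, $g^N\to0$, and $\rho^N(0)\to\orho$ in distributions. Thus $\rho$ is a weak solution with datum $\orho$. By Lemma \ref{lem:stability} it is the only one, and the same lemma applied to $\rho^N$ and $\rho$ gives \eqref{eq:rate}.

Both $\rho^N(t)$ and $\rho(t)$ have unit mass, so dominated convergence gives
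\begin{equation}\label{eq:scheffe}
\|\rho^N-\rho\|_{L^1(Q_T)}=2\iint_{Q_T}(\rho-\rho^N)_+\,dx\,dt\longrightarrow0\,.
\end{equation}
Since $|\rho^N-\rho|\le M$, this implies strong convergence in every $L^p(Q_T)$ with $p<\infty$, and weak-$*$ convergence in $L^\infty(Q_T)$.
\end{proof}

\section{Further properties of the limit}\label{sec:further}

\subsection{Regularity and uniformity in time}
In \cite[Definition 2.1]{DIS} the $H^1$ norm of the solution is required to be bounded in time. This is possible up to $t=0$ only if $\orho\in H^1$. For general data the proof in \cite{DIS} gives $\rho\in L^2(0,T;H^1)$. We recover this with the entropy identity of \cite[Corollary 3.2]{DIS}, and deduce that the convergence is uniform in time.

\begin{prop}\label{prop:regularity}
In the setting of Theorem \ref{thm:main}, $\rho\in L^2(0,T;H^1)$, and $\rho^N\to\rho$ in $C([0,T];L^p(\R))$ for all $p\in[1,\infty)$.
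\end{prop}

\begin{proof}
Let $S=\int_\R\rho^N\log\rho^N\,dx=\frac1N\sum_i\log R_i$, so that $S(0)\le\log M$. By \eqref{eq:Rdot} and \eqref{eq:morse},
\[
\dot S=\int_\R\rho^Nu_{xx}\,dx=-\|u_x\|_2^2-\eps^2\|u_{xx}\|_2^2\,.
\]
Let $\phi(x)=\log(\pi(1+x^2))$. Then $e^{-\phi}$ is a probability density and $\phi'\in L^2(\R)$. Jensen's inequality and an integration by parts give
\[
-S\le\int_\R\phi\,\rho^N\,dx=\phi(0)+\int_\R\phi'\,(\mathbf 1_{x>0}-F^N)\,dx\,.
\]
Since $\oF-\mathbf 1_{x>0}\in L^2(\R)$, we conclude that
\begin{equation}\label{eq:entropy}
D_N:=\int_0^T\big(\|u_x\|_2^2+\eps^2\|u_{xx}\|_2^2\big)\,dt\le C\big(1+\|F^N(T)-\oF\|_2\big)\,.
\end{equation}
The right-hand side is bounded by \eqref{eq:rate}. Hence $u=\rho^N+\eps^2u_{xx}\to\rho$ in $L^2(Q_T)$ with $u_x$ bounded there, and $\rho\in L^2(0,T;H^1)$. Now $\rho_t=(\rho\rho_x)_x\in L^2(0,T;H^{-1})$, so $\rho\in C([0,T];L^2(\R))$ by \eqref{eq:chain}. It follows that $\rho(t)=F_x(t)$ has unit mass and is bounded by $M$ for every $t$.

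Let $t_N\to t$ in $[0,T]$, possibly along a subsequence. By \eqref{eq:rate}, $\rho^N(t_N)\rightharpoonup\rho(t)$ in $L^2(\R)$. We claim that $\limsup_N\|\rho^N(t_N)\|_2\le\|\rho(t)\|_2$. If $t>0$ and $0<a<b<t$, the monotonicity in Lemma \ref{lem:apriori} gives
\[
\limsup_N\|\rho^N(t_N)\|_2^2\le\lim_N\frac1{b-a}\int_a^b\|\rho^N\|_2^2\,ds=\frac1{b-a}\int_a^b\|\rho\|_2^2\,ds\,,
\]
and we let $a,b\to t$. If $t=0$, we use $\|\rho^N(t_N)\|_2\le\|\rho^N(0)\|_2\le\|\trho\|_2\le\|\orho\|_2+(2N)^{-1/2}$. This proves the claim.

Thus $\rho^N(t_N)$ and $\rho(t_N)$ both converge to $\rho(t)$ strongly in $L^2(\R)$. Arguing as in \eqref{eq:scheffe}, they do so in every $L^p(\R)$ with $p<\infty$. Since $[0,T]$ is compact, the assertion follows.
\end{proof}

\begin{rem}
With the entropy, \eqref{eq:J} can be relaxed to $\eps_N\to0$ and $N\eps_N\to\infty$, the regime considered for smooth kernels in \cite{Oel,KP}. Indeed, the Cauchy--Schwarz inequality in \eqref{eq:e} gives $\|e\|_2\le\frac1N\|u_{xx}\|_2$, so that $\|e\|_{L^2(Q_T)}\le D_N^{1/2}/(N\eps)$. If $N\eps\ge1$, then $F^N_t=\rho^Nu_x+e$ has norm at most $(M+1)D_N^{1/2}$ in $L^2(Q_T)$. The derivation of \eqref{eq:entropy} did not use \eqref{eq:J}, and together with Lemma \ref{lem:initial} it now gives $D_N\le C(1+D_N^{1/2})$. So $D_N$ is bounded, and the proofs above apply with $\eta_N=\eps_N+1/(N\eps_N)$.
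\end{rem}

\subsection{Failure of strong convergence for \texorpdfstring{$p=\infty$}{p = infinity}}
Both examples satisfy all the hypotheses of \cite[Theorem 5.1]{DIS}. The first one works for every admissible sequence $\eps_N$ and every $T$.

\begin{ex}\label{ex:jump}
Let $\orho=\mathbf 1_{[0,1]}$ and $N\ge2$. Then $R_0(0)=1/(N^2+1)$ and $R_1(0)=1$. By continuity, $\rho^N(t)$ has a jump larger than $1/2$ at $x_1(t)$ for all small $t$. On the other hand, $\rho(t)\in H^1$ is continuous for a.e.\ $t$. Hence $\|\rho^N-\rho\|_{L^\infty(Q_T)}\ge1/4$ for every $N\ge2$.
\end{ex}

The second example shows that it does not help to take smooth data or to stay away from $t=0$. Here, and only here, we use the comparison principle for \eqref{eq:PME}: ordered data in $L^1\cap L^\infty$ have ordered solutions \cite{Vazquez}.

\begin{ex}\label{ex:gap}
Let $\orho\in C_c^\infty(\R)$ be an even probability density vanishing on $[-1,1]$, and let $\eps_N=(\log N)^{-1/4}$. For small $a>0$, the datum lies above a translate of $B(\cdot,1)$, where
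\[
B(x,t)=\Big(at^{-1/3}-\frac{x^2}{6t}\Big)_+
\]
is a Barenblatt solution. By comparison, there are $t_0,c>0$ such that $\rho\ge c$ on $[-1,1]\times J$, where $J=[t_0,t_0+1]$. Take $T>t_0+1$. By uniqueness $\rho(t)$ is even, so $F(-1,t)\le\frac12-c$ and $F(1,t)\ge\frac12+c$ for $t\in J$.

For large $N$ we have $\trho=\orho$, and a single cell $I_i$ initially contains $(-1,1)$. For this cell, $R_i(0)\le1/(2N)$, and $|F^N-\frac12|\le1/N$ on $I_i(t)$ at all times. By \eqref{eq:Rdot}, $\dot R_i\le MR_i/\eps_N^2$, so
\[
\sup_{t\le T}R_i(t)\le\frac{e^{MT\sqrt{\log N}}}{2N}\longrightarrow0\,.
\]
The functions $F^N(t)$ and $F(t)$ are $M$-Lipschitz, so \eqref{eq:rate} implies $F^N\to F$ uniformly. Hence $I_i(t)\subset(-1,1)$ for all $t\in J$ once $N$ is large. On this cell $\rho^N=R_i$ and $\rho\ge c$, and therefore
\[
\liminf_{N\to\infty}\ \inf_{t\in J}\|\rho^N(t)-\rho(t)\|_{L^\infty(-1,1)}\ge c>0\,.
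\]
\end{ex}

\end{document}
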